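\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\cl{\mathrm{cl}}
\def\bdd{\mathrm{bdd}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Feeble elimination by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}We give a short proof of Wagner's feeble elimination theorem:
In a simple theory, an ultraimaginary definable over a tuple of rank
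$<\omega^{\alpha+1}$ has a representative whose rank over any other
representative is $<\omega^\alpha$. The proof estimates the rank of a single
canonical base, and needs no regular types, localized ranks or $P$-closures.
The same estimate also shortens the proof of the decomposition theorem of
Chatzidakis and Wagner.\end{abstract}
\maketitle

\section{Introduction}

A class modulo an invariant equivalence relation cannot in general be replaced
by a hyperimaginary. Wagner \cite[Theorem 4.6]{plus} showed that for classes of
ordinal rank in a simple theory this is possible up to an error of smaller order
of magnitude. In finite rank his theorem recovers a lemma of Lascar, see
\cite[Corollary 2.14]{plus}. Ultraimaginaries have since been studied in
arbitrary theories by Hanson \cite{ha24}, but we are not aware of a second proof
of the elimination theorem.

Wagner takes a representative $a$ of least rank and a representative $b$ as far
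from $a$ as possible. He then works with the rank $SU_P$ and the closure $\cl_P$
attached to the regular types of rank $\omega^\alpha$. The main step
\cite[Lemma 3.17]{plus} converts an equality of $SU_P$-ranks into independence
of $P$-closures, by means of two nested Morley sequences; a smaller
representative is then found in the intersection of two $P$-closures.

We keep Wagner's choice of $a$ and $b$, and observe that the ordinary canonical
base $\cb(a/b)$ is already the smaller representative. Its rank can be read off
by counting a finite Morley sequence in two ways, so the conversion step and the
localized theory behind it are not needed. Counts of this kind are classical in
the study of pseudolinear types; related ones occur in
\cite[Lemma 1.17]{zoe} and inside the proof of \cite[Lemma 3.17]{plus}.

In Section \ref{sec2} we recall the textbook facts we use and prove two short
lemmas. Feeble elimination follows at once in Section \ref{sec3}, which completes
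the proof of the main result. Section \ref{sec4} is a further application: We
reprove the other theorem of \cite{plus}, which extends Chatzidakis' decomposition
of canonical bases \cite[Proposition 1.16]{zoe} to infinite rank. Here the count
replaces the study of generically transitive relations, internal ultraimaginaries
and domination. No result of \cite{plus} is assumed anywhere.

Throughout, the theory is simple, and we work in a monster model. Tuples and
parameter sets are small and hyperimaginary; we identify a set, or its bounded
closure, with a single hyperimaginary enumerating it. Our general reference is
\cite{wa00}.

\section{Ultraimaginaries in simple theories}\label{sec2}

The terminology is that of \cite{plus}.

\begin{definition} An {\em ultraimaginary} $e$ is an equivalence class for some
$\emptyset$-invariant equivalence relation on tuples. A hyperimaginary $a$ is a
{\em representative} of $e$ if every automorphism fixing $a$ fixes $e$. We call
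$e$ {\em bounded} over $A$ if it has boundedly many $A$-conjugates, and
{\em quasi-finitary} if it is bounded over some finite real tuple.
\end{definition}

Automorphisms fixing $e$ permute its representatives. In particular, if $a$ and
$b$ are representatives of $e$, so is every $a'\equiv_ba$.

\begin{fact}[{\cite[Chapters 2, 3 and Section 5.1]{wa00}}]\label{basic}\
\begin{enumerate}
\item $SU(a/AB)\le SU(a/A)$, with equality if $a\ind_AB$; the converse holds if
$SU(a/A)<\infty$. Rank is unchanged by passing to bounded closures, and
$$SU(a/bA)+SU(b/A)\le SU(ab/A)\le SU(a/bA)\oplus SU(b/A).$$
\item Types over a boundedly closed set $c$ are Lascar strong types, and satisfy
the Independence Theorem: If $a\equiv_ca'$, $a\ind_cb$, $a'\ind_cb'$ and
$b\ind_cb'$, then $\tp(a/cb)\cup\tp(a'/cb')$ is consistent.
\item There is a smallest boundedly closed $c\subseteq\bdd(b)$ with $a\ind_cb$,
which we denote by $\cb(a/b)$. It is bounded over any infinite Morley sequence in
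$\tp(a/\bdd(b))$. If $a\ind_bb'$, then $\cb(a/bb')=\cb(a/b)$.
\end{enumerate}\end{fact}

\begin{remark}\label{segment} As is well known, if $SU(a)<\infty$ then finitely
many terms suffice in (3). Indeed, take the Morley sequence $I$ with $a\ind_bI$,
and a finite initial segment $\bar a$ with $SU(a/\bar a)$ minimal, so
$a\ind_{\bar a}I$. Since $\cb(a/bI)=\cb(a/b)\subseteq\bdd(I)$ we have $a\ind_Ib$.
Hence $a\ind_{\bar a}bI$, and $\cb(a/b)\subseteq\bdd(\bar a)$.\end{remark}

The first lemma is a special case of \cite[Lemma 3.4]{plus}. We prove it directly,
by the familiar argument which derives elimination of imaginaries from the
Independence Theorem.

\begin{lemma}\label{rep} If $a$ and $b$ are representatives of $e$, so is
$c=\cb(a/b)$.\end{lemma}
\begin{proof} Let $\sigma$ be an automorphism fixing $c$. Composing $\sigma$ with
an automorphism fixing $c$ and $\sigma a$ does not change $\sigma e$. As
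$\sigma b\ind_c\sigma a$, we may thus assume $\sigma b\ind_cb$ by extension.

Since $a$ is a representative, $\tau a\mapsto\tau e$ (for $\tau$ an automorphism)
is a well-defined map on the realizations of $\tp(a)$. Since $b$ is a
representative, this map has constant value $e$ on $\tp(a/b)$, and constant value
$\sigma e$ on $\tp(\sigma a/\sigma b)$. These two types have a common realization
by the Independence Theorem, so $\sigma e=e$.\end{proof}

\begin{definition} Fix an ordinal $\alpha$. We put $d(a/A)=n$ if
$$\omega^\alpha\cdot n\le SU(a/A)<\omega^\alpha\cdot(n+1)$$
with $n<\omega$, and $d(a/A)=\infty$ if $SU(a/A)\ge\omega^{\alpha+1}$.
\end{definition}

Below $\omega^{\alpha+1}$, both $+$ and $\oplus$ add the coefficients of
$\omega^\alpha$. So the Lascar inequalities turn into an equation,
$$d(ab/A)=d(a/bA)+d(b/A).$$
Moreover $d$ cannot increase when parameters are added, and is preserved by
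non-forking extensions.

\begin{lemma}\label{count} Let $d(a)<\infty$, let $b$ be boundedly closed, and put
$n=d(a/b)$. If $d(a/a')\le n$ for all $a'\equiv_ba$, then
$$d(\cb(a/b))\le d(a)-n.$$\end{lemma}
\begin{proof} By Remark \ref{segment}, $c=\cb(a/b)$ is bounded over an initial
segment $\bar a=(a_0,\ldots,a_k)$ of a Morley sequence in $\tp(a/b)$. Moving $a_i$
to $a$ over $b$, we see that $d(a_i/a_0)\le n$ for all $i$. Hence
$$d(\bar a)\le d(a)+kn.$$
On the other hand, the $a_i$ are independent over $b\supseteq c$, so
$$d(\bar a)=d(c)+d(\bar a/c)\ge d(c)+d(\bar a/b)=d(c)+(k+1)n.$$
Comparing the two bounds gives the result.\end{proof}

\section{Elimination of ultraimaginaries}\label{sec3}

\begin{definition}[{\cite[Definitions 4.1 and 4.4]{plus}}] We write
$SU(e)<\omega^\beta$ if some representative of $e$ has rank $<\omega^\beta$. A
representative $a$ {\em $\alpha$-eliminates} $e$ if $SU(a/b)<\omega^\alpha$ for
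every representative $b$ of $e$. A supersimple theory has {\em feeble elimination
of ultraimaginaries} if, whatever $\alpha$, each quasi-finitary $e$ with
$SU(e)<\omega^{\alpha+1}$ is $\alpha$-eliminated by some representative.
\end{definition}

\begin{theorem}\label{main} Let $e$ be an ultraimaginary in a simple theory, with
$SU(e)<\omega^{\alpha+1}$. Then any representative $a$ with $d(a)$ minimal
$\alpha$-eliminates $e$.

Thus supersimple theories have feeble elimination of ultraimaginaries. If the
theory has finite rank, every quasi-finitary ultraimaginary $e$ has a
representative which is bounded over $e$.\end{theorem}
\begin{proof} By hypothesis $d(a)$ is finite. Choose a representative $b$ with
$n=d(a/b)$ maximal; we may take it boundedly closed. Every $a'\equiv_ba$ is a
representative, so $d(a/a')\le n$. Now $\cb(a/b)$ is a representative by Lemma
\ref{rep}, whence by minimality and Lemma \ref{count}
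$$d(a)\le d(\cb(a/b))\le d(a)-n.$$
So $n=0$, which means that $a$ has rank $<\omega^\alpha$ over every
representative.

For the last assertion, let $e$ be bounded over a finite real tuple $r$. Lascar
strong type refines every bounded $r$-invariant equivalence relation, so $\bdd(r)$
is a representative, of finite rank. The case $\alpha=0$ yields a representative
$a$ which is bounded over every representative. If $\sigma$ fixes $e$, then
$a\in\bdd(\sigma^{-1}a)$, that is $\sigma a\in\bdd(a)$. Hence $a$ is bounded over
$e$.\end{proof}

The last assertion is {\em weak} elimination. It is called elimination in
\cite[Theorem 4.6]{plus}, and is applied there in the weak form. Contrary to what
\cite[Remark 4.5]{plus} suggests, it cannot be improved to interdefinability.

\begin{example} On $2^\omega$ let $E_i$ be the relation of having the same $i$-th
coordinate. The theory of $(2^\omega,E_i:i<\omega)$ is superstable of rank $1$,
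with a unique $1$-type. Let $E(x,y)$ hold if $E_i(x,y)$ holds for almost all $i$.
If a class $a_E$ were interdefinable with a hyperimaginary, then $E$ would be
type-definable. But by compactness any partial type implied by $E$ is consistent
with $\{\neg E_i(x,y):i<\omega\}$.\end{example}

\section{Decomposition}\label{sec4}

In this section the theory is supersimple, so it eliminates hyperimaginaries
\cite{BPW}. A set is {\em quasi-finite} if it is bounded over a finite real tuple,
and $\bdd^{qfu}(A)$ is the class of quasi-finitary ultraimaginaries bounded over
$A$. We shall say that $A$ and $B$ {\em meet trivially} if
$$\bdd^{qfu}(A)\cap\bdd^{qfu}(B)=\bdd^{qfu}(\emptyset).$$

All families of partial types will be $\emptyset$-invariant. For such a family
$\Sigma$, let $\cl_\Sigma(A)$ be the class of all $a$ such that $\tp(a/A)$ is
$\Sigma$-analysable. Two families are {\em perpendicular} if any realizations of a
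type in the first and of a type in the second are independent over every set
containing the parameters of both types. We need the following elementary
properties of analysability; see \cite[Sections 3.4 and 3.5]{wa00} and
\cite[Sections 2 and 3]{pw}.

\begin{fact}\label{ana}\
\begin{enumerate}
\item $\cl_\Sigma$ is an invariant closure operator, and $\cl_\Sigma(A)$ is closed
under tuples and bounded closure. If $a\in\cl_\Sigma(AB)$ and $a\ind_AB$, then
$a\in\cl_\Sigma(A)$.
\item If $\Sigma$ and $\Sigma'$ are perpendicular, $a\in\cl_\Sigma(C)$ and
$a'\in\cl_{\Sigma'}(C)$, then $a\ind_Ca'$.
\item If $\tp(a/C)$ is unbounded and analysable in $\bigcup_i\Sigma_i$, then for
some $k$ there is $b\in\bdd(aC)\cap\cl_{\Sigma_k}(C)$ with $b\notin\bdd(C)$.
\end{enumerate}\end{fact}

The next lemma is standard as well; compare \cite[Lemma 1.9]{zoe} and
\cite[Lemma 3.24]{plus}.

\begin{lemma}\label{cb} If $a\in\cl_\Sigma(z)$, then
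$\cb(za/D)\subseteq\cl_\Sigma(\cb(z/D))$.\end{lemma}
\begin{proof} Let $(z_ia_i:i<\omega)$ be a Morley sequence in $\tp(za/\bdd(D))$,
and $\bar z=(z_i:i<\omega)$. Then $\cb(za/D)\subseteq\cl_\Sigma(\bar z)$. As
$\bar z\ind_{\cb(z/D)}D$, Fact \ref{ana}(1) applies.\end{proof}

We first treat sets with only two layers. The sets $W$ and $U$ at the start of the
proof come from Step 4 in the proof of \cite[Proposition 1.16]{zoe}, and
equivalence modulo a closure is used as an ultraimaginary in
\cite[Proposition 5.4]{plus}. The Claim repeats the proof of Theorem \ref{main}
for the lower layer.

\begin{proposition}\label{two} Let $\cl$ and $\cl'$ be the closures given by two
perpendicular families. Suppose $A$ and $B$ are boundedly closed and meet
trivially, $A$ is quasi-finite, and
$$x\subseteq A\subseteq\cl(x),\qquad y\subseteq B\subseteq\cl(y)$$
for some $x,y\subseteq\cl'(\emptyset)$. Then $\cb(B/A)\subseteq\bdd(xA_0)$, where
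$A_0=A\cap\cl(\emptyset)$.\end{proposition}
\begin{proof} Put $W=\cb(B/Ay)$ and $U=\cb(A/Wx)$. By Lemma \ref{cb} we have
$y\subseteq W\subseteq\cl(y)$ and $x\subseteq U\subseteq\cl(x)$. Now
$U\subseteq\bdd(Wx)\subseteq\bdd(Ay)$, and $U\ind_Ay$ by perpendicularity, so
$U\subseteq A$. From $A\ind_{Uy}W$ and $W\subseteq\bdd(Ay)$ we get
$W\subseteq\bdd(Uy)$. Thus $U$ and $W$ are interbounded over $xy$. Finally,
$A\ind_{Wx}B$ and $A\ind_UWx$ give $A\ind_UB$. It is therefore enough to show that
$U\subseteq\bdd(xA_0)$.

Let $e$ be the class of $U$ for the relation of being interbounded over some tuple
in $\cl'(\emptyset)$. Both $U$ and $W$ are representatives of $e$.

\begin{claim} $e$ has a representative in $\cl(\emptyset)$.\end{claim}
\noindent{\em Proof of Claim.} Call $z\in\cl'(\emptyset)$ a {\em support} if $e$
has a representative in $\cl(z)$. So $x$ and $y$ are supports, and automorphisms
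fixing $e$ permute the supports.

Consider supports $z$ and $z'$, and choose boundedly closed representatives with
$z\subseteq Z\subseteq\cl(z)$ and $z'\subseteq Z'\subseteq\cl(z')$. By
perpendicularity $z\ind_{z'}Z'$, so $g=\cb(z/z')$ is equal to $\cb(z/Z')$. Now
$\cb(Z/Z')$ is a representative by Lemma \ref{rep}, and lies in $\cl(g)$ by Lemma
\ref{cb}. Hence $g$ is a support.

Let $z$ be a support of least rank; this rank is ordinal as $x$ is quasi-finite.
If it is $0$ we are done. Otherwise choose $\alpha$ with $0<d(z)<\infty$, and a
support $z'$ with $n=d(z/z')$ maximal. All $Z'$-conjugates of $z$ are supports, so
Lemma \ref{count}, applied to $z$ and $Z'$, yields $d(z)\le d(g)\le d(z)-n$. Thus
$n=0$.

It follows that {\em every} support $z'$ attains the maximum, so $g=\cb(z/z')$
satisfies $d(z/g)=0$ and $d(g)=d(z)$. By additivity $d(g/z)=0$. Write $u\sim v$ if
$d(u/v)=d(v/u)=0$; this is an invariant equivalence relation. As $z\sim g$, the
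class $z_\sim$ is fixed by every automorphism fixing $\bdd(z')$. Taking $z'=x$ and
$z'=y$, we see that $z_\sim$ is quasi-finitary and bounded over both $A$ and $B$,
hence over $\emptyset$. A long Morley sequence in $\tp(z)$ must then contain two
equivalent terms, whence $d(z)=0$. This contradiction proves the Claim.

\medskip
Let $Z\in\cl(\emptyset)$ be a representative of $e$. By Lemmas \ref{rep} and
\ref{cb} the set $\cb(Z/A)$ is a representative contained in $A_0$. Choose
$A'U'\equiv_{A_0}AU$ with $A'\ind_{A_0}A$. Then $U'$ lies in the class $e$, so
$U\subseteq\bdd(A't)$ for some $t\in\cl'(\emptyset)$. By perpendicularity
$U\ind_{xA'}t$, whence $U\subseteq\bdd(xA')$. As $U\ind_{xA_0}A'$, we obtain
$U\subseteq\bdd(xA_0)$.\end{proof}

We can now deduce \cite[Theorem 5.13]{plus}. The reduction to two layers, and the
derivation of the supplementary assertions, follow \cite{zoe} and \cite{plus}.

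\begin{theorem}\label{decomp} In a supersimple theory, let $A$ and $B$ meet
trivially, with $A\subseteq\cb(B/A)$ and $B\subseteq\cb(A/B)$. Suppose $\tp(A)$ is
analysable in the union of pairwise perpendicular families $(\Sigma_i:i\in I)$,
and put
$$A_i=\bdd(A)\cap\cl_{\Sigma_i}(\emptyset),\qquad
B_i=\bdd(B)\cap\cl_{\Sigma_i}(\emptyset).$$
Then $A\subseteq\bdd(A_i:i\in I)$ and $B\subseteq\bdd(B_i:i\in I)$. For all $i$ we
have $A_i=\cb(B_i/A)$ and $B_i=\cb(A_i/B)$, and both sets equal $\bdd(\emptyset)$
if the types in $\Sigma_i$ are one-based.\end{theorem}
\begin{proof} We may assume $A$ and $B$ boundedly closed. By Lemma \ref{cb} also
$\tp(B)$ is analysable in $\bigcup_i\Sigma_i$, so the hypotheses are symmetric.
Put $\bar A=\bdd(A_i:i\in I)$ and $\bar B=\bdd(B_i:i\in I)$. By Lemma \ref{cb} the
set $C_i=\cb(B_i/A)$ is contained in $A_i$. The $B_i$ are independent over $A$ by
perpendicularity, so transitivity gives the first of the relations
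\begin{equation}\label{bar}
\bar B\ind_{(C_i:i\in I)}A\qquad\text{and}\qquad\bar A\ind_{\bar B}B;
\end{equation}
the second is obtained in the same way.

\begin{claim} $A\ind_{\bar A}B$.\end{claim}
\noindent{\em Proof of Claim.} We shall only use that $A$ and $B$ are analysable
in $\bigcup_i\Sigma_i$ and meet trivially. It suffices to show
$\cb(b/A)\subseteq\bar A$ for every finite imaginary tuple $b\in B$. Replacing $A$
by $\cb(b/A)$, we may assume by Remark \ref{segment} that $A$ is quasi-finite.

Let $D\subseteq B$ be maximal with $D\ind_{\bar A}A$; it is boundedly closed.
Suppose $D\ne B$. By Fact \ref{ana}(3) there are $k\in I$ and
$u\in(B\cap\cl_{\Sigma_k}(D))\setminus D$. Put
$$A'=A\cap\cl_{\Sigma_k}(\bar A)\qquad\text{and}\qquad
B'=B\cap\cl_{\Sigma_k}(\bar B).$$
Apply Proposition \ref{two} to $A'$ and $B'$, with the families $\Sigma_k$ and
$\bigcup_{i\ne k}\Sigma_i$, and with $x=(A_i:i\ne k)$ and $y=(B_i:i\ne k)$. This
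yields $A'\ind_{\bar A}B'$. By (\ref{bar}) and Lemma \ref{cb} we have
$\cb(A'/B)\subseteq B'$, whence $A'\ind_{\bar AB'}B$, and so $A'\ind_{\bar A}B$.
But Lemma \ref{cb} also gives $\cb(Du/A)\subseteq A'$. By transitivity
$Du\ind_{\bar A}A$, contradicting the maximality of $D$. This proves the Claim.

\medskip
Thus $A=\cb(B/A)=\bar A$, and by symmetry $B=\bar B$. Now (\ref{bar}) shows that
$A\subseteq\bdd(C_i:i\in I)$. Since $A_i\ind_{C_i}(C_j:j\ne i)$ by
perpendicularity, $A_i=C_i$. Symmetrically, $B_i=\cb(A_i/B)$.

Finally, a type analysable in one-based types is one-based \cite{wa04}. So if the
types in $\Sigma_i$ are one-based, then $A_i=\cb(B_i/A)\subseteq B_i$, and likewise
$B_i\subseteq A_i$. Imaginaries are quasi-finitary, so $A\cap B=\bdd(\emptyset)$ by
elimination of hyperimaginaries. Hence $A_i=B_i=\bdd(\emptyset)$.\end{proof}

\end{document}
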